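\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}

\title{Schubert classes, splittings and hull inequalities in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finite Weyl group $W$, the sizes of two complementary weak order intervals have product at least $\#W$, with equality exactly for the splittings induced by separable elements. Gaetz and Gao conjectured that this is one case of a multiplicative inequality for convex hulls in the Cayley graph. We prove an inequality of this kind in every Coxeter group, with hulls taken in the Tits cone: the Minkowski sum of the cones of finitely many weak order ideals meets each $W$-orbit in at most as many points as the product of the sizes of the ideals. In types $A$ and $B$ we obtain the same bound for hulls in the Cayley graph. We also lift the multiplication map $W/U\times U\to W$ to cohomology. For every principal ideal $U$ the corresponding products of Schubert classes span the cohomology of the flag variety, and they form a basis exactly when $(W/U,U)$ is a splitting.
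\end{abstract}

\section{Introduction}\label{sec:int}

A permutation in the symmetric group $\mathfrak{S}_n$ is \emph{separable} if it contains neither of the patterns $3142$ and $2413$. The name is due to Bose, Buss and Lubiw \cite{BBL98}, and the class already occurs in the work of Avis and Newborn \cite{AN81}. Gaetz and Gao \cite{GG20aam} extended the notion to all finite Weyl groups, where it answers a question of Bj\"orner and Wachs \cite{BW88} about factorizations.

The \emph{generalized quotient} of a Coxeter group $W$ by a subset $U$ is
\[
W/U=\{y\in W\mid \ell(yc)=\ell(y)+\ell(c)\text{ for all }c\in U\}.
\]
The pair $(W/U,U)$ is a \emph{splitting} if multiplication $W/U\times U\to W$ is bijective. Let $U=[e,u]_R$ be an interval in the right weak order of a finite Weyl group. Then $(W/U,U)$ is a splitting if and only if $u$ is separable. Sufficiency is due to Wei \cite{We12} for $\mathfrak{S}_n$ and to Gaetz and Gao \cite{GG20am} in general. Necessity was proved for type $A$ in \cite{GG20am}, for type $B$ by Liu and Yu \cite{LY23}, and recently for all types by Gaetz and Gao \cite{GG26}. The last paper also shows that $W/U\times U\to W$ is surjective for every $u$ in every Coxeter group. If $W$ is finite with longest element $w_0$, then $(W/U)^{-1}=[e,uw_0]_R$, and so
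\begin{equation}\label{eq:sid}
\#W\leq \#[e,u]_R\cdot\#[e,uw_0]_R.
\end{equation}
For $\mathfrak{S}_n$ this is Sidorenko's inequality on linear extensions \cite{Sid91}; see \cite{BBS99,CPP23} for other proofs.

Inequality \eqref{eq:sid} concerns two intervals that point in opposite directions. What happens in other positions is the subject of the following conjecture, in which $\Conv$ denotes the convex hull in the right Cayley graph.

\begin{conjecture}[\cite{GG22}, Conjecture 1.2]\label{conj:hull}
For all elements $u,v$ of a Coxeter group,
\[
\#\Conv(e,u,v)\leq\#[e,u]_R\cdot\#[e,v]_R.
\]
\end{conjecture}

Gaetz and Gao \cite{GG22} proved this for types $A$ and $B$ and for right-angled groups, and checked $G_2$, $H_3$, $D_4$ and $F_4$ by computer. Z.~Liu \cite{Liu25} treated the irreducible affine groups of rank three. Each of these arguments is specific to its class of groups. The type-independent result of \cite{GG26} covers the opposite position \eqref{eq:sid}.

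Convex hulls can also be formed geometrically. Let $\cC$ be the closed fundamental chamber in the space $V$ that contains the Tits cone of $W$, and for $X\subseteq W$ put
\[
\cK(X)=\bigcup_{x\in X}x\cC .
\]
The cone $\cK(\Conv(e,u,v))$ is the smallest convex \emph{union of chambers} containing $\cK([e,u]_R)$ and $\cK([e,v]_R)$. The smallest convex \emph{cone} containing them is their Minkowski sum. Our main result is a hull inequality for this sum. It holds in every Coxeter group, for any number of summands, and for order ideals that need not be convex.

\begin{theorem}\label{thm:main}
Let $W$ be a Coxeter group of finite rank, and let $X_1,\ldots,X_k$ be finite lower order ideals in the right weak order. Then for every $p\in V$,
\[
\#\Big(Wp\cap\big(\cK(X_1)+\cdots+\cK(X_k)\big)\Big)\leq \#X_1\cdots\#X_k .
\]
\end{theorem}

Two opposite chambers have Minkowski sum $V$, so Theorem \ref{thm:main} contains \eqref{eq:sid}, and it is sharp for every separable $u$. By integration it gives an inequality for volumes of geodesic convex hulls in spherical, Euclidean and hyperbolic geometry (Corollary \ref{cor:volume}). In types $A$ and $B$ the same method reaches the hull in the Cayley graph, and extends the theorem of \cite{GG22} from intervals to arbitrary ideals.

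\begin{theorem}\label{thm:AB}
Let $W$ be a Weyl group of type $A$ or $B$, and let $X_1,\ldots,X_k$ be lower order ideals in the right weak order. Then
\[
\#\bigcup_{u_1\in X_1,\ldots,u_k\in X_k}\Conv(e,u_1,\ldots,u_k)\leq\#X_1\cdots\#X_k .
\]
\end{theorem}

Theorem \ref{thm:main} falls short of Conjecture \ref{conj:hull} as stated, because the Minkowski sum can be smaller than the hull in the Cayley graph (Example \ref{ex:A3}). We obtain new cases of the conjecture in all finite Weyl groups (Corollary \ref{cor:three}). We do not settle it for $D_n$ with $n\geq5$, $E_6$, $E_7$, $E_8$ or $H_4$, and we make no claim about it for infinite groups.

The proofs come from Schubert calculus, which also gives splittings a geometric meaning. Let $H$ be the Kostant--Kumar cohomology ring of $W$, with Schubert basis $\{\sigma_w\}$. For the Weyl group of a semisimple or Kac--Moody group $G$, this is $H^*(G/B;\mathbb{Z})$.

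\begin{theorem}\label{thm:coh}
Let $W$ be a Coxeter group of finite rank, let $u\in W$, and let $U=[e,u]_R$. The products
\[
\sigma_y\,\sigma_{c^{-1}}\qquad (y\in W/U,\ c\in U)
\]
span $H$. They form a basis if and only if $(W/U,U)$ is a splitting. For a finite Weyl group this happens if and only if $u$ is separable.
\end{theorem}

When $U$ is a parabolic subgroup, this is the Leray--Hirsch theorem for $G/B\to G/P$. The new assertion is that the products span for every $u$; the criterion for a basis then follows with the help of \cite{GG26}.

The starting point for all three theorems is that $\#[e,u]_R$ is the rank of a matrix formed from the localizations of a single equivariant Schubert class. This rests on a standard coproduct formula, which in type $A$ is the Cauchy formula for Schubert polynomials \cite{Mac91}. Rank is submultiplicative under entrywise products, and we show that suitable entrywise products are triangular. That way of using rank is familiar from Haemers' bound on the Shannon capacity \cite{Hae79}. The Bruhat conditions describing the support of our products also appear in the work of Francone and Ressayre \cite{FR23}.

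Section \ref{sec:pre} recalls the facts we need about Coxeter groups and Schubert classes. In Section \ref{sec:schubert} we express the size of an interval as a rank and prove Theorem \ref{thm:coh}. Theorems \ref{thm:main} and \ref{thm:AB} are proved in Section \ref{sec:hull}.

\section{Preliminaries}\label{sec:pre}

Our general references are \cite{AB08,BB05,Hum90,Kum02}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $m_{st}$ is the order of $st$.

\subsection{Weak order and Bruhat order}

We write $w=a\cdot b$ if $w=ab$ and $\ell(w)=\ell(a)+\ell(b)$. The \emph{right weak order} is defined by $a\leq_Rw$ if $w=a\cdot b$ for some $b$. An \emph{ideal} will mean a finite lower order ideal in this order. The symbol $\leq$ denotes the \emph{Bruhat order}, which is generated by the relations $z<tz$, where $t$ is a reflection and $\ell(tz)>\ell(z)$. It is preserved by inversion, and $c\leq w$ if and only if a reduced word for $w$ contains a reduced word for $c$ as a subword.

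\subsection{Roots, chambers and convex hulls}

Fix a matrix $(a_{st})_{s,t\in S}$ and a ring $\Bbbk$ in one of two ways. Either $a_{st}=-2\cos(\pi/m_{st})$ and $\Bbbk=\mathbb{R}$, or $(a_{st})$ is a generalized Cartan matrix with Weyl group $W$ and $\Bbbk=\mathbb{Z}$. Choose a finite-dimensional real vector space $\fh$ with linearly independent vectors $\alpha_s^\vee\in\fh$ and linearly independent forms $\alpha_s\in\fh^*$ such that $\alpha_t(\alpha_s^\vee)=a_{st}$. The group $W$ acts on $\fh$ by $sp=p-\alpha_s(p)\alpha_s^\vee$, and dually on $\fh^*$.

Let $\Phi^+$ be the set of positive roots. A reflection $t$ acts by $tp=p-\beta(p)\beta^\vee$, where $\beta\in\Phi^+$ and $\beta^\vee$ is a nonnegative combination of the $\alpha_s^\vee$. The \emph{inversion set} of $w$ is
\[
N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\},
\]
and $z<tz$ if and only if $\beta\notin N(z)$. Convex hulls in the Cayley graph are given by
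\begin{equation}\label{eq:conv}
\Conv(e,u_1,\ldots,u_k)=\{x\in W\mid N(x)\subseteq N(u_1)\cup\cdots\cup N(u_k)\};
\end{equation}
see \cite{BW88,GG22}. In particular $\Conv(e,u)=[e,u]_R$.

Let $\fh_+=\{p\in\fh\mid\alpha_s(p)\geq0\text{ for all }s\}$. The subspace $\mathfrak{z}=\bigcap_s\ker\alpha_s$ lies in $\fh_+$ and is fixed pointwise by $W$. We put $V=\fh/\mathfrak{z}$ and $\cC=\fh_+/\mathfrak{z}$. For the first choice of $(a_{st})$, the space $V$ is the dual of the usual geometric representation. The \emph{Tits cone} $\cK(W)$ is convex, and a subset $X$ is convex in the Cayley graph if and only if $\cK(X)$ is convex. If $W$ is finite, then $w_0\cC=-\cC$.

\subsection{Equivariant Schubert classes}

Let $R=\Bbbk[\alpha_s\mid s\in S]$, graded by $\deg\alpha_s=1$, and let $Q$ be its field of fractions. Let $Q_W$ be the left $Q$-vector space with basis $W$ and with multiplication $(fx)(gy)=f\,x(g)\,xy$ for $f,g\in Q$ and $x,y\in W$. The elements
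\[
D_s=\alpha_s^{-1}(s-1)\in Q_W
\]
satisfy $D_s^2=0$ and the braid relations; see \cite{KK86}, and \cite[Chapter IV]{Hil82} for noncrystallographic dihedral groups. Hence $D_w=D_{s_1}\cdots D_{s_r}$ is independent of the reduced word $s_1\cdots s_r$ for $w$, and
\begin{equation}\label{eq:nil}
D_aD_b=\begin{cases}D_{ab},&\text{if }\ell(ab)=\ell(a)+\ell(b),\\0,&\text{otherwise.}\end{cases}
\end{equation}
The element $D_w$ is a $Q$-linear combination of the elements $z\leq w$, and the coefficient of $w$ is nonzero. So the $D_w$ form a basis of $Q_W$. The \emph{equivariant Schubert classes} are the functions $\xi^c:W\to Q$ defined by
\begin{equation}\label{eq:xi}
w=\sum_{c\in W}\xi^c(w)D_c .
\end{equation}

Let $s_1\cdots s_r$ be a reduced word for $w$, and put $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. Repeated use of the identity $xs=x+x(\alpha_s)\,xD_s$ gives the formula of Andersen--Jantzen--Soergel and Billey \cite{AJS94,Bil99}:
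\begin{equation}\label{eq:billey}
\xi^c(w)=\sum\beta_{j_1}\cdots\beta_{j_m}.
\end{equation}
The sum runs over all $j_1<\cdots<j_m$ such that $s_{j_1}\cdots s_{j_m}$ is a reduced word for $c$. Thus $\xi^c(w)$ lies in $R$ and is homogeneous of degree $\ell(c)$, and
\begin{equation}\label{eq:support}
\xi^c(w)=0\ \text{ unless }c\leq w,\qquad \xi^c(c)\neq0.
\end{equation}
In particular the $\xi^c$ are linearly independent over $Q$.

The module $\Lambda=\bigoplus_cR\,\xi^c$ is a graded ring under pointwise multiplication \cite{KK86}; a proof is included in Lemma \ref{lem:ring}. We put $H=\Lambda/(\alpha_s\mid s\in S)\Lambda$. It has the $\Bbbk$-basis $\{\sigma_c\}$, where $\sigma_c$ is the image of $\xi^c$. When $\Bbbk=\mathbb{Z}$, this is the integral cohomology ring of the flag variety with its Schubert basis \cite[Chapter XI]{Kum02}.

\section{Schubert classes and weak order intervals}\label{sec:schubert}

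In this section we attach to each interval $[e,u]_R$ a space of functions on $W$ whose dimension is the size of the interval. We then use the same construction to prove Theorem \ref{thm:coh}. We begin with two standard identities.

\begin{lemma}\label{lem:coprod}
For all $u,x,y\in W$ we have
\begin{align}
\xi^u(xy)&=\sum_{u=a\cdot b}\xi^a(x)\;x\big(\xi^b(y)\big),\label{eq:coprod}\\
x\big(\xi^u(x^{-1})\big)&=(-1)^{\ell(u)}\,\xi^{u^{-1}}(x).\label{eq:inverse}
\end{align}
\end{lemma}
\begin{proof}
Applying \eqref{eq:xi} twice gives
\[
xy=\sum_bx\big(\xi^b(y)\big)\,xD_b=\sum_{a,b}\xi^a(x)\;x\big(\xi^b(y)\big)\,D_aD_b.
\]
Comparing coefficients of $D_u$ by means of \eqref{eq:nil}, we get \eqref{eq:coprod}.

For \eqref{eq:inverse}, let $s_1\cdots s_r$ be a reduced word for $x$, and compute $\xi^u(x^{-1})$ by \eqref{eq:billey} from the reversed word. The root attached to the letter $s_j$ is $s_r\cdots s_{j+1}\alpha_{s_j}$, and $x$ maps it to $-\beta_j$. Reversal matches the reduced subwords for $u$ with those for $u^{-1}$, and the identity follows.
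\end{proof}

For $c,u,x\in W$, define functions $\theta_c$ and $F_{u,x}$ from $W$ to $Q$ by
\[
\theta_c(y)=\xi^{c^{-1}}(y^{-1}),\qquad
F_{u,x}(y)=(x^{-1}u)\Big(\xi^{u^{-1}}(u^{-1}xy^{-1})\Big).
\]

\begin{prop}\label{prop:rank}
Let $u,x,y\in W$.
\begin{enumerate}
\item\label{it:span} The function $F_{u,x}$ is a $Q$-linear combination of the functions $\theta_c$ with $c\leq_Ru$.
\item\label{it:supp} We have $F_{u,x}(x)\neq0$. If $F_{u,x}(y)\neq0$, then $yx^{-1}u\geq u$.
\item\label{it:rank} The matrix $\big(F_{u,x}(y)\big)_{x,y\in W}$ has rank $\#[e,u]_R$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $z=u^{-1}x$. By \eqref{eq:coprod},
\[
F_{u,x}(y)=z^{-1}\big(\xi^{u^{-1}}(zy^{-1})\big)=\sum_{u^{-1}=a\cdot b}z^{-1}\big(\xi^a(z)\big)\,\xi^b(y^{-1}).
\]
The coefficients $z^{-1}(\xi^a(z))$ do not depend on $y$. Each $b$ in the sum has the form $c^{-1}$ with $c\leq_Ru$. This proves \eqref{it:span}.

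By \eqref{eq:support}, $F_{u,x}(x)$ is nonzero, and $F_{u,x}(y)\neq0$ forces $u^{-1}xy^{-1}\geq u^{-1}$. Taking inverses gives \eqref{it:supp}.

By \eqref{it:span}, the rank is at most $\#[e,u]_R$. Suppose that $x,y\in[e,u]_R$ and $F_{u,x}(y)\neq0$. Then
\[
\ell(u)\leq\ell(yx^{-1}u)\leq\ell(y)+\ell(u)-\ell(x),
\]
so $\ell(y)\geq\ell(x)$. If equality holds, then $yx^{-1}u$ lies above $u$ and has the same length, whence $y=x$. So the submatrix indexed by $[e,u]_R$ is triangular with nonzero diagonal, which proves \eqref{it:rank}.
\end{proof}

We now turn to the ring $\Lambda$. Every function $f:W\to Q$ extends uniquely to a left $Q$-linear map $Q_W\to Q$, which we also denote by $f$. By \eqref{eq:xi}, $\xi^z(D_c)$ equals $1$ if $c=z$ and $0$ otherwise. For $v\in W$, define a $Q$-linear operator $A_v$ on functions by
\[
(A_vf)(x)=f(xD_v).
\]
Then $A_v=A_{s_1}\cdots A_{s_r}$ for every reduced word $s_1\cdots s_r$ of $v$. Expanding $x$ by \eqref{eq:xi} and using \eqref{eq:nil}, we find
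\begin{equation}\label{eq:Axi}
A_v\xi^z=\begin{cases}\xi^y,&\text{if }z=y\cdot v,\\0,&\text{if there is no such }y.\end{cases}
\end{equation}

\begin{lemma}\label{lem:ring}
The module $\Lambda$ is closed under pointwise multiplication. For each $u\in W$, the map that sends $f$ to the function $x\mapsto f(xu)$ is a bijection of $\Lambda$.
\end{lemma}
\begin{proof}
Define functions $\hat\alpha_t$ by $\hat\alpha_t(x)=x(\alpha_t)$. From $xD_s=x(\alpha_s)^{-1}(xs-x)$ we obtain
\begin{equation}\label{eq:translate}
f(xs)=f(x)+\hat\alpha_s(x)\,(A_sf)(x).
\end{equation}
It follows that $A_s\hat\alpha_t$ is the constant $-a_{st}$, and that
\[
A_s(fg)=(A_sf)\,g+f\,(A_sg)+\hat\alpha_s\,(A_sf)(A_sg).
\]

Let $\Lambda'$ be the $R$-algebra generated by all $\xi^c$ and $\hat\alpha_t$. Its elements take values in $R$. By \eqref{eq:Axi} and the formulas above, it is stable under every $A_s$. Let $f\in\Lambda'$ be homogeneous of degree $d$. Then $f(D_c)=(A_cf)(e)$ lies in $R$ and is homogeneous of degree $d-\ell(c)$, so it vanishes for all but finitely many $c$. Applying $f$ to \eqref{eq:xi} gives $f=\sum_cf(D_c)\xi^c\in\Lambda$. Hence $\Lambda=\Lambda'$ is a ring.

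By \eqref{eq:translate}, right translation by each $s\in S$ preserves $\Lambda$. These translations are involutions, so right translation by any $u$ is a bijection of $\Lambda$.
\end{proof}

The following expansion is the key to Theorem \ref{thm:coh}.

\begin{lemma}\label{lem:expansion}
For every function $f:W\to Q$ and all $u,x\in W$,
\[
f(xu)=\sum_{u=c\cdot b}(-1)^{\ell(c)}\,\xi^{c^{-1}}(x)\,\big(A_u(\xi^bf)\big)(x).
\]
\end{lemma}
\begin{proof}
Fix $x$, and let $\kappa(y)=x\big(\xi^u(x^{-1}y)\big)$. By Lemma \ref{lem:coprod},
\[
\kappa=\sum_{u=c\cdot b}(-1)^{\ell(c)}\,\xi^{c^{-1}}(x)\,\xi^b .
\]
Since $A_u$ is $Q$-linear, the right-hand side of the desired identity equals $\big(A_u(\kappa f)\big)(x)$. Write $D_u=\sum_{z\leq u}d_zz$ with $d_z\in Q$. Then
\[
\big(A_u(\kappa f)\big)(x)=\sum_{z\leq u}x(d_z)\,\kappa(xz)f(xz)=\sum_{z\leq u}x\big(d_z\,\xi^u(z)\big)\,f(xz).
\]
By \eqref{eq:support}, only the term $z=u$ is nonzero. For the same reason $d_u\,\xi^u(u)=\xi^u(D_u)=1$. So the sum equals $f(xu)$.
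\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
An element $y$ lies in $W/U$ if and only if $\ell(yu)=\ell(y)+\ell(u)$. So \eqref{eq:Axi} shows that $A_u\Lambda$ is the $R$-span of the $\xi^y$ with $y\in W/U$.

By Lemma \ref{lem:ring}, every element of $\Lambda$ has the form $x\mapsto f(xu)$ with $f\in\Lambda$, and the products $\xi^bf$ lie in $\Lambda$. Lemma \ref{lem:expansion} therefore gives
\[
\Lambda=\sum_{c\in U}\xi^{c^{-1}}A_u\Lambda=\sum_{y\in W/U,\ c\in U}R\,\xi^y\xi^{c^{-1}} .
\]
Passing to the quotient, we see that the products $\sigma_y\sigma_{c^{-1}}$ span $H$.

The degree $d$ part of $H$ is free of rank $\#\{w\mid\ell(w)=d\}$, which is finite. Hence the products form a basis if and only if, for every $d$, this rank equals the number of pairs $(y,c)\in W/U\times U$ with $\ell(y)+\ell(c)=d$. The map $W/U\times U\to W$ is length-additive, and it is surjective by \cite[Theorem 1.3]{GG26}. So these numbers agree if and only if the map is bijective. For a finite Weyl group, the map is bijective if and only if $u$ is separable, by \cite[Theorem 1.4]{GG26}.
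\end{proof}

\begin{exmp}
Let $W$ have type $B_2$, with simple reflections $s_0,s_1$, and take the non-separable element $u=s_0s_1$. Then $W/U=\{e,s_1,s_0s_1\}$ and $U^{-1}=\{e,s_0,s_1s_0\}$. The nine products span $H$, which has rank eight. The one relation among them is
\[
\sigma_{s_1}\cdot\sigma_{s_0}=\sigma_{s_0s_1}\cdot1+1\cdot\sigma_{s_1s_0}.
\]
\end{exmp}

\section{Hull inequalities in Coxeter groups}\label{sec:hull}

Theorems \ref{thm:main} and \ref{thm:AB} both follow from the next lemma, applied with different total orders.

\begin{lemma}\label{lem:triangular}
Let $X_1,\ldots,X_k$ be ideals, and let $Z$ be a subset of $W$ with a total order $\preceq$. Suppose that for each $x\in Z$ there are $u_1\in X_1,\ldots,u_k\in X_k$ with the following property:
\begin{equation}\label{eq:criterion}
\text{if }y\in Z\text{ and }yx^{-1}u_i\geq u_i\text{ for all }i,\text{ then }x\preceq y.
\end{equation}
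Then $\#Z\leq\#X_1\cdots\#X_k$.
\end{lemma}
\begin{proof}
The hypothesis passes to subsets, so we may assume that $Z$ is finite. For $x\in Z$, choose $u_1,\ldots,u_k$ as in \eqref{eq:criterion} and put
\[
G_x=F_{u_1,x}\cdots F_{u_k,x}.
\]
Each $X_i$ contains $[e,u_i]_R$. By Proposition \ref{prop:rank}\eqref{it:span}, every $G_x$ therefore lies in the $Q$-span of the functions
\[
\theta_{c_1}\cdots\theta_{c_k}\qquad(c_1\in X_1,\ldots,c_k\in X_k).
\]
This space does not depend on $x$, and its dimension is at most $\#X_1\cdots\#X_k$.

By Proposition \ref{prop:rank}\eqref{it:supp} and \eqref{eq:criterion}, we have $G_x(x)\neq0$, while $G_x(y)=0$ for all $y\in Z$ with $y\prec x$. Thus the matrix $\big(G_x(y)\big)_{x,y\in Z}$ is triangular with nonzero diagonal. The functions $G_x$ are linearly independent, and the bound follows.
\end{proof}

The order needed for Theorem \ref{thm:main} comes from a linear functional. We use the following well-known monotonicity property.

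\begin{lemma}\label{lem:monotone}
Let $\rho\in\fh^*$ satisfy $\rho(\alpha_s^\vee)>0$ for all $s\in S$, and let $q\in\fh_+$. If $z\leq z'$, then $\rho(z'q)\leq\rho(zq)$.
\end{lemma}
\begin{proof}
It suffices to treat $z'=tz>z$, where $t$ is a reflection with positive root $\beta$. Then $z^{-1}\beta\in\Phi^+$, so $\beta(zq)\geq0$. Since $\rho(\beta^\vee)\geq0$, we get
\[
\rho(tzq)=\rho(zq)-\beta(zq)\rho(\beta^\vee)\leq\rho(zq).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Sigma=\cK(X_1)+\cdots+\cK(X_k)$. For each point of $Wp\cap\Sigma$, choose one element $x\in W$ such that $xp$ is that point. Let $Z$ be the set of chosen elements, so that $\#Z=\#(Wp\cap\Sigma)$.

Fix a lift $\tilde p\in\fh$ of $p$. The points $x\tilde p$ with $x\in Z$ are distinct, and there are countably many of them. The conditions $\rho(\alpha_s^\vee)>0$ define a nonempty open subset of $\fh^*$, which is not covered by countably many hyperplanes. So we can choose $\rho$ in this subset taking distinct values at the points $x\tilde p$. Define a total order on $Z$ by
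\[
x\preceq y\iff\rho(y\tilde p)\leq\rho(x\tilde p).
\]

Let $x\in Z$. Since $xp\in\Sigma$, and since $\mathfrak{z}\subseteq\fh_+$ is fixed by $W$, we can write
\[
x\tilde p=u_1q_1+\cdots+u_kq_k,\qquad u_i\in X_i,\quad q_i\in\fh_+ .
\]
We claim that these $u_i$ satisfy \eqref{eq:criterion}. Let $y\in Z$, put $g=yx^{-1}$, and suppose that $gu_i\geq u_i$ for all $i$. By Lemma \ref{lem:monotone},
\[
\rho(y\tilde p)=\rho(gx\tilde p)=\sum_{i=1}^k\rho(gu_iq_i)\leq\sum_{i=1}^k\rho(u_iq_i)=\rho(x\tilde p).
\]
Hence $x\preceq y$, and Lemma \ref{lem:triangular} completes the proof.
\end{proof}

\begin{coro}\label{cor:volume}
Let $\mu$ be a $W$-invariant Borel measure on $V$ for which the reflecting hyperplanes are null sets. Then for all nonempty ideals $X_1,\ldots,X_k$,
\[
\mu\big(\cK(X_1)+\cdots+\cK(X_k)\big)\leq\mu(\cC)\cdot\#X_1\cdots\#X_k .
\]
\end{coro}
\begin{proof}
The sum $\Sigma$ is a finite union of polyhedral cones inside the Tits cone. Points in the interior of $\cC$ have trivial stabilizer. Therefore
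\[
\mu(\Sigma)=\sum_{w\in W}\mu(\Sigma\cap w\cC)=\int_{\cC}\#(Wp\cap\Sigma)\,d\mu(p),
\]
and Theorem \ref{thm:main} bounds the integrand.
\end{proof}

For example, let $W$ be generated by the reflections in the facets of a spherical, Euclidean or hyperbolic Coxeter simplex, and normalize volume so that this simplex has volume $1$. Let $P_1,\ldots,P_k$ be convex unions of finitely many chambers, with at least one chamber in common. After a translation they correspond to ideals, and Corollary \ref{cor:volume} gives
\[
\operatorname{vol}\big(\operatorname{conv}(P_1\cup\cdots\cup P_k)\big)\leq\operatorname{vol}(P_1)\cdots\operatorname{vol}(P_k).
\]
Here $\operatorname{conv}$ is the geodesic convex hull, which on the sphere means the trace of the conical hull. In the Euclidean case, this has the same form as the B\'ezout inequalities for simplices studied by Soprunov and Zvavitch \cite{SZ16}.

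Lemma \ref{lem:triangular} also extends \eqref{eq:sid} to three factors, and gives new cases of Conjecture \ref{conj:hull}. The second part of the next result reduces to \eqref{eq:sid} when $w=w_0$.

\begin{coro}\label{cor:three}
Let $W$ be a finite Weyl group.
\begin{enumerate}
\item If $\Phi^+$ is the disjoint union of $N(u_1)$, $N(u_2)$ and $N(u_3)$, then
\[
\#W\leq\#[e,u_1]_R\cdot\#[e,u_2]_R\cdot\#[e,u_3]_R.
\]
\item If $w$ is separable and $N(w)$ is the disjoint union of $N(u)$ and $N(v)$, then Conjecture \ref{conj:hull} holds for $u$ and $v$.
\end{enumerate}
\end{coro}
\begin{proof}
Under the hypothesis of (1), Francone and Ressayre \cite[Corollary 3]{FR23} proved that the only $g\in W$ with $gu_i\geq u_i$ for $i=1,2,3$ is $g=e$. (Their elements $w_i$ and $x$ are our $w_0u_i^{-1}$ and $g^{-1}$.) So \eqref{eq:criterion} holds for $Z=W$, $X_i=[e,u_i]_R$ and any total order. This proves (1).

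For (2), we have $\Conv(e,u,v)=[e,w]_R$ by \eqref{eq:conv}. Apply (1) to $u$, $v$ and $ww_0$. Since $w$ is separable, $\#W=\#[e,w]_R\cdot\#[e,ww_0]_R$ by \cite[Theorem 3]{GG20am}. Cancelling $\#[e,ww_0]_R$ gives the result.
\end{proof}

We now turn to types $A$ and $B$, where a lexicographic order replaces the linear functional. We realize the Weyl group of type $B_n$ as the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$. It acts by $we_i=e_{w(i)}$, where $e_{-i}=-e_i$. The positive roots are $e_i$ and $e_j\pm e_i$ for $0<i<j$. The group $\mathfrak{S}_n$ is the subgroup preserving signs, with positive roots $e_j-e_i$.

\begin{proof}[Proof of Theorem \ref{thm:AB}]
For $w\in W$ put
\[
\pi(w)=\big(w^{-1}(n),w^{-1}(n-1),\ldots,w^{-1}(1)\big),
\]
and compare these sequences lexicographically. For $g\neq e$, let $m$ be the largest integer moved by $g$, and let $j=g^{-1}(m)$. Then $-m\leq j<m$. Let $\beta(g)$ be the positive root proportional to $e_m-e_j$.

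The sequences $\pi(gw)$ and $\pi(w)$ first differ in the entry indexed by $m$, where their values are $w^{-1}(j)$ and $w^{-1}(m)$. Hence, for all $w\in W$,
\begin{equation}\label{eq:lex}
\pi(gw)<\pi(w)\iff w^{-1}(j)<w^{-1}(m)\iff\beta(g)\notin N(w).
\end{equation}
If $g$ is a reflection, then $\beta(g)$ is its positive root. So \eqref{eq:lex} shows that $z<z'$ in Bruhat order implies $\pi(z')<\pi(z)$.

Let $Z$ be the union in the statement of the theorem, ordered by $x\preceq y$ if $\pi(y)\leq\pi(x)$. Given $x\in Z$, choose $u_i\in X_i$ with $N(x)\subseteq N(u_1)\cup\cdots\cup N(u_k)$. Suppose that $g=yx^{-1}\neq e$ satisfies $gu_i\geq u_i$ for all $i$. Then $\pi(gu_i)<\pi(u_i)$, so $\beta(g)\notin N(u_i)$ by \eqref{eq:lex}. As this holds for every $i$, we get $\beta(g)\notin N(x)$. A second application of \eqref{eq:lex} gives $\pi(y)<\pi(x)$. Thus \eqref{eq:criterion} holds, and Lemma \ref{lem:triangular} applies.
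\end{proof}

The next example shows that the two kinds of hull can differ, and that Theorem \ref{thm:main} may still give the full bound when the orbit is well chosen.

\begin{exmp}\label{ex:A3}
Let $W=\mathfrak{S}_4$, with $\cC=\{p_1\leq p_2\leq p_3\leq p_4\}$, and let $u=1324$ and $v=2314$. Then
\begin{align*}
\cK([e,u]_R)&=\{p_1\leq\min(p_2,p_3),\ \max(p_2,p_3)\leq p_4\},\\
\cK([e,v]_R)&=\{p_2\leq p_3\leq p_4,\ p_1\leq p_4\}.
\end{align*}
Both cones, and hence their sum, satisfy $p_1+p_2\leq p_3+p_4$. On the other hand $\Conv(e,u,v)=\mathfrak{S}_3$, and $\cK(\mathfrak{S}_3)$ contains the point $(1,1,0,1)$, which violates this inequality.

The elements $u$ and $v$ are opposite in $\mathfrak{S}_3$. So for large $t$ the sum contains all six points obtained from $(0,1,2,t)$ by permuting the first three coordinates. For this orbit, Theorem \ref{thm:main} gives the sharp bound $\#\Conv(e,u,v)\leq2\cdot3$.
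\end{exmp}

The proof of Theorem \ref{thm:AB} applies unchanged to the Weyl group of type $D_n$, provided that inversion sets are computed in the root system $B_n$. It does not give Conjecture \ref{conj:hull} in type $D$, because $\beta(g)$ may be a short root. The conjecture would follow in a finite Coxeter group if the products $\theta_c\theta_d$, with $c\leq_Ru$ and $d\leq_Rv$, always spanned the space of all $Q$-valued functions on $\Conv(e,u,v)$. The proof above shows that they do in types $A$ and $B$. It would be interesting to know whether they do in the remaining finite types.

\end{document}
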